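\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{array,booktabs}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Properties}
\newtheorem*{question}{Question}

\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1:}}
\newcommand{\Case}[1]{\medskip\noindent\emph{Case #1:}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
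\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Db}{\sD^b}
\newcommand{\LLambda}{\Lambda(r,n,m)}
\newcommand{\orth}{^\perp}
\newcommand{\lorth}{{}^\perp}
\newcommand{\clext}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\susp}{\mathsf{susp}}
\DeclareMathOperator{\cosusp}{\mathsf{cosusp}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\begin{document}

\title[Unbounded t-structures and co-t-structures]
      {Discrete derived categories and silting-discrete algebras:
       unbounded t-structures and co-t-structures}
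\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog classified the bounded t-structures and co-t-structures on discrete derived categories by silting objects. We remove the boundedness assumption, working over silting-discrete algebras. Every co-t-structure comes from a silting object with a sign $+$, $0$ or $-$ on each summand. So does every t-structure with artinian or noetherian heart. If the number of bricks in bounded hearts has a common bound, as it does for all derived-discrete algebras, then there are no other t-structures.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

\noindent
This article is about t-structures and co-t-structures which need not be bounded. Its starting point is a theorem of Broomhead, Pauksztello and Ploog on the derived-discrete algebras $\LLambda$ of finite global dimension. They prove that the bounded t-structures and the bounded co-t-structures on $\Db(\LLambda)$ are both in bijection with the silting objects, and they list the silting objects by a reduction to Dynkin type $A$ \cite[Theorem~6.22]{BPP}.

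It is now known exactly how far these bijections extend. All bounded t-structures on $\Db(\Lambda)$ come from silting objects if and only if the finite-dimensional algebra $\Lambda$ is \emph{silting-discrete}. This is due to Adachi, Mizuno and Yang \cite[Theorem~7.1]{AMY}; sufficiency was also proved by Pauksztello, Saor\'in and Zvonareva \cite{PSZ}. The class contains the derived-discrete algebras of any global dimension \cite{BPP2,YY,AH}, further gentle algebras \cite{CJSW}, and many algebras which are neither gentle nor tame. For $\LLambda$ itself, Sardar \cite{Sardar} has recently expressed the partial silting condition on the $\cZ$ components by inequalities.

These results concern bounded structures. Unbounded ones have been studied for hereditary algebras \cite{SvR,JP}. The extreme case of semi-orthogonal decompositions is understood for gentle algebras \cite{KS}; see also \cite{Broomhead} for the thick subcategories of $\Db(\LLambda)$. One might expect the general case to be a mixture of the two extremes, obtained by gluing bounded and trivial structures along admissible subcategories. This fails already for $\Lambda(1,2,0)$, as does the adjacency between t-structures and co-t-structures; see Section~\ref{sec:example}.

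Our main result, Theorem~\ref{thm:main}, shows that silting objects nevertheless suffice. Take a silting object $M$, with corresponding simple-minded collection $S$, and give each summand a sign, so that $M=M_+\oplus M_0\oplus M_-$ and $S=S_+\oplus S_0\oplus S_-$. We attach to these data
\begin{itemize}
\item a t-structure on $\Db(\Lambda)$ with heart $\clext{S_0}$, if $\Hom^\bullet(M_-,M_+)=0$;
\item a co-t-structure on $\sK^b(\proj\Lambda)$ with co-heart $\add M_0$, if $\Hom^\bullet(S_-,S_+)=0$.
\end{itemize}
The bounded structures are those with all signs zero. For any silting-discrete algebra, we prove that this construction gives all co-t-structures, and all t-structures whose heart is artinian or noetherian. In particular, it gives all semi-orthogonal decompositions of both categories, and there are no phantoms.

The condition on the heart is automatic under a further finiteness assumption. An algebra is silting-discrete precisely when each heart coming from a silting object has finitely many bricks. If these numbers have a common bound, we obtain all t-structures. Such a bound exists for derived-discrete algebras, silting-discrete gentle algebras, representation-finite symmetric algebras and contraction algebras, among others. We have not been able to dispense with the bound, and we know of no silting-discrete algebra which violates it.

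The proof has two parts. In Section~\ref{sec:reduction}, we factor out the heart or co-heart, which leaves a semi-orthogonal decomposition. This step is formal, and is modelled on the reductions of Iyama and Yang \cite{IYa,IYa2} and Jin \cite{Jin}. In Section~\ref{sec:sod}, we find a silting object, or a simple-minded collection, adapted to that decomposition. To do so, we write down a subcategory stable under both projection functors, and recognise it as an aisle or co-aisle using Section~\ref{sec:intermediate}. The technique used there, mutating until no further mutation is possible, is familiar from \cite{AM,AMY,PSZ,HW}.

In Section~\ref{sec:discrete}, we return to $\LLambda$ and obtain a list without repetitions, again in terms of Dynkin type $A$. The last section works this out for $\Lambda(1,2,0)$.

\section{Silting-discrete algebras and their hearts}
\label{sec:prelim}

\noindent
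Throughout, $\kk$ is an algebraically closed field and $\Lambda$ is a finite-dimensional $\kk$-algebra with $d$ simple modules. We put
\[ \sK=\sK^b(\proj\Lambda)\ \subseteq\ \sD=\Db(\fmod\Lambda). \]
Terminology and standard results are collected in Appendix~\ref{app}.

\subsection{Silting objects and simple-minded collections}

The following facts are due to K\"onig and Yang \cite[Sections~5--7]{KY}.

\begin{properties} \label{properties}
There is a bijection between basic silting objects $M=M_1\oplus\cdots\oplus M_d$ of $\sK$ and simple-minded collections $S=\{S_1,\ldots,S_d\}$ of $\sD$, such that:
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item The pair $(\sX_M,\sY_M)=((\Sigma^{<0}M)\orth,(\Sigma^{\geq0}M)\orth)$ is a bounded t-structure on $\sD$. Its heart is $\sH_M=\clext{S}\simeq\fmod\End(M)$, with simple objects $S_1,\ldots,S_d$.
\item For $D\in\sD$, the dimension of $\Hom^l(M_i,D)$ is the multiplicity of $S_i$ in the cohomology object $H^l(D)\in\sH_M$.
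\item We have $\sX_{M'}\subseteq\sX_M$ if and only if $\susp M'\subseteq\susp M$.
\item For each $i$, we have $\sX_M\cap\lorth S_i=\sX_{M'}$, where $M'$ is a mutation of $M$.
\end{enumerate}
\end{properties}

For $I\subseteq\{1,\ldots,d\}$, put $M_I=\bigoplus_{i\in I}M_i$. We write $S_I$ both for the set $\{S_i\mid i\in I\}$ and for its direct sum. When $M$ is fixed, cohomology and the truncations $\tau_{\leq l}$, $\tau_{\geq l}$ refer to $(\sX_M,\sY_M)$.

\begin{lemma} \label{lem:support}
Let $M$ and $S$ be as above and let $\{1,\ldots,d\}=I\sqcup J$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item An object $D\in\sD$ lies in $\thick S_I$ if and only if $\Hom^\bullet(M_J,D)=0$, if and only if $H^l(D)\in\clext{S_I}$ for all $l$.
\item For any $D\in\sD$ and $l\in\mathbb Z$, there is a triangle $P\to D\to D'\to\Sigma P$ with $P\in\thick M_I$ and $\Hom^{\geq l}(M_I,D')=0$.
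\item In $\sD$, the subcategory $\susp S_I$ is contravariantly finite and $\cosusp\Sigma^{-1}S_I$ is covariantly finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The last two conditions are equivalent by Properties~\ref{properties}(2). The second defines a thick subcategory containing $S_I$, and the third implies $D\in\thick S_I$.

(2) Let $j\geq l$ be maximal with $\Hom^j(M_I,D)\neq0$; if there is no such $j$, take $P=0$. As $M_I$ is presilting, the cone $C$ of a right $\add(\Sigma^{-j}M_I)$-approximation of $D$ satisfies $\Hom^{\geq j}(M_I,C)=0$. Repeat this with $C$ and use the octahedral axiom.

(3) Apply (2) with $l=1$ and with $J$ in place of $I$. Then $\tau_{\geq1}D'\in\cosusp\Sigma^{-1}S_I$. For any $Y$ in this subcategory we have $\Hom^\bullet(P,Y)=0$, and so
\[ \Hom(\tau_{\geq1}D',Y)\cong\Hom(D',Y)\cong\Hom(D,Y). \]
Thus $D\to\tau_{\geq1}D'$ is a left approximation. The other claim follows by $\kk$-duality, which takes $S$ to a simple-minded collection over $\Lambda^{\mathrm{op}}$.
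\end{proof}

\subsection{Silting-discreteness}

Let $\sT$ be a Hom-finite, Krull--Schmidt triangulated category with a silting object $L$. It is \emph{silting-discrete} \cite{Aihara} if, for each $a\geq0$, only finitely many basic silting objects $M$ satisfy $\susp\Sigma^aL\subseteq\susp M\subseteq\susp\Sigma^{-a}L$. This does not depend on $L$. In such a category, every presilting object is a summand of a silting object \cite[Theorem~2.15]{AM}.

The algebra $\Lambda$ is called silting-discrete if $\sK$ is. By \cite{AM} and \cite{DIJ}, this holds if and only if each heart $\sH_M$ has finitely many \emph{bricks}, that is, objects with endomorphism ring $\kk$.

\begin{definition}
We call $\Lambda$ \emph{uniformly silting-discrete} if the number of bricks in $\sH_M$ is bounded independently of the silting object $M$.
\end{definition}

For a silting-discrete algebra, it is enough that the algebras $\End(M)$, for $M$ basic, fall into finitely many isomorphism classes.

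\begin{example} \label{ex:uniform}
The following algebras are uniformly silting-discrete.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item Silting-discrete gentle algebras. Indeed, $\End(M)$ is again gentle by \cite{SZ}, and there are finitely many gentle algebras with $d$ simple modules. This covers $\LLambda$ for all $n\geq r\geq1$ and $m\geq0$; see \cite[Appendix~A]{AH}.
\item Algebras derived equivalent to a Dynkin quiver. Here $\sD$ has finitely many indecomposables up to suspension, and a heart contains at most one suspension of each. By \cite{BGS}, examples (1) and (2) account for all connected derived-discrete algebras, up to derived equivalence.
\item Representation-finite symmetric algebras. These are silting-discrete and all their silting objects are tilting \cite{Aihara}. Hence $\End(M)$ is stably equivalent to $\Lambda$ by \cite{Rickard}, and has the same number of indecomposable modules.
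\item Local algebras, whose basic silting objects are the suspensions of $\Lambda$ \cite{AI}, and contraction algebras, for which only finitely many algebras $\End(M)$ occur \cite{August}.
\end{enumerate}
\end{example}

\section{Intermediate subcategories: aisles and co-aisles}
\label{sec:intermediate}

\noindent
In this section, we give two ways of producing a silting object from a subcategory without checking that approximations exist. A related statement for large silting complexes can be found in \cite[Theorem~7.12]{Angeleri}.

\subsection{Aisles of bounded t-structures}

A subcategory $\sU\subseteq\sD$ is \emph{intermediate} if $\Sigma^a\sX_L\subseteq\sU\subseteq\Sigma^{-a}\sX_L$ for some $a\geq0$ and some (equivalently, any) silting object $L$.

\begin{proposition} \label{prop:aisle}
Let $\Lambda$ be silting-discrete. Every intermediate suspended subcategory $\sU\subseteq\sD$ is equal to $\sX_M$ for a silting object $M$.
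\end{proposition}

\begin{proof}
The set of basic silting objects $M$ with $\sU\subseteq\sX_M\subseteq\Sigma^{-a}\sX_L$ is finite and non-empty. Choose one with $\sX_M$ minimal. By Properties~\ref{properties}(4), each $S_i$ receives a non-zero morphism from an object of $\sU$. Such a morphism is an epimorphism on $H^0$, so its cone lies in $\Sigma\sX_M$. Hence $S_i\in\sU*\Sigma\sX_M$.

We have $\Sigma^l\sX_M\subseteq\sU$ for large $l$. If this holds for some $l\geq1$, then $\Sigma^{l-1}S_i\in\Sigma^{l-1}\sU*\Sigma^l\sX_M\subseteq\sU$ for all $i$, and so it holds for $l-1$. Therefore $\sX_M\subseteq\sU$.
\end{proof}

Parts (1) and (3) of the next statement go back to Hara and Wemyss \cite{HW}. We shall need the more precise form (2).

\begin{corollary} \label{cor:completion}
Let $\Lambda$ be silting-discrete.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item Every $D\in\sD$ with $\Hom^{<0}(D,D)=0$ lies in some heart $\sH_M$.
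\item Let $R$ be a finite pre-simple-minded collection and $\sW$ a suspended subcategory containing $\Sigma^{-1}R$. If $\sU=\sW\cap\lorth(\Sigma^{<0}R)$ is intermediate, then $\sU=\sX_M$ for a silting object $M$, and the members of $R$ are simple in $\sH_M$.
\item Every pre-simple-minded collection in $\sD$ is part of a simple-minded collection.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose $a$ with $D\in\Sigma^{-a}\sX_\Lambda$ and apply Proposition~\ref{prop:aisle} to $\Sigma^{-a}\sX_\Lambda\cap\lorth(\Sigma^{<0}D)$.

(2) Proposition~\ref{prop:aisle} gives $\sU=\sX_M$. Since $R\subseteq\sU$ and $\Sigma^{-1}R\subseteq\sU\orth$, we have $R\subseteq\sH_M$. Let $0\to H'\to R_1\to H''\to0$ be exact in $\sH_M$, with $R_1\in R$ and $H'\neq0$. A non-zero morphism from $H''$ to a member of $R$ would give a non-zero, non-invertible morphism between members of $R$. Hence $H''\in\lorth(\Sigma^{\leq0}R)$. Moreover, $H''\in R_1*\Sigma H'\subseteq\Sigma\sW$. Thus $H''\in\Sigma\sU\cap\sH_M=0$.

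(3) For a finite collection, use (2) with $\sW=\Sigma^{-a}\sX_\Lambda$ and $a$ large. It follows that a finite collection has at most $d$ members, so there are no infinite ones.
\end{proof}

\subsection{Co-aisles of bounded co-t-structures}

The counterpart for co-t-structures concerns subcategories cut out by a homological functor. We state it abstractly, because it will be applied to quotients of $\sK$.

\begin{proposition} \label{prop:coaisle}
Let $\sT$ be a silting-discrete category with silting object $L$, let $F$ be a $\kk$-linear homological functor from $\sT$ to vector spaces, and put
\[ \sB=\{T\in\sT\mid F(\Sigma^lT)=0\text{ for all }l>0\}. \]
If $\susp\Sigma^aL\subseteq\sB\subseteq\susp\Sigma^{-a}L$ for some $a$, then $\sB=\susp M$ for a silting object $M$.
\end{proposition}

\begin{proof}
The subcategory $\sB$ is suspended and closed under summands. Among the finitely many basic silting objects $M$ with $\susp\Sigma^aL\subseteq\susp M\subseteq\sB$, choose one with $\susp M$ maximal. Suppose that some $T\in\sB$ is not in $\susp M$. Replacing $T$ by a positive suspension if necessary, we may assume that $\Sigma T\in\susp M$.

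\Step{1} \emph{There are an indecomposable summand $M_i$ of $M$ and a radical morphism $M^1\to M_i$ in $\add M$ which $F$ takes to a surjection.}

Complete a minimal right $\add M$-approximation of $\Sigma T$ to a triangle
\[ T\to T'\to M^0\to\Sigma T . \]
Applying $\Hom(M,-)$ gives $\Hom^{>0}(M,T')=0$, that is, $T'\in\susp M$. In particular, $M^0\neq0$. Since $F(\Sigma T)=0$, the map $F(T')\to F(M^0)$ is surjective. Next, let $M^1\to T'$ be a right $\add M$-approximation. Its cone lies in $\susp\Sigma M$, where $F$ vanishes, so $F(M^1)\to F(T')$ is surjective too. The composite $M^1\to M^0$ is radical, because $M^0\to\Sigma T$ is minimal. Now project onto an indecomposable summand $M_i$ of $M^0$.

\Step{2} \emph{Mutation at $M_i$ contradicts the choice of $M$.}

Write $M=M_i\oplus M'$ and complete a minimal right $\add M'$-approximation of $M_i$ to a triangle $M_i^*\to M''\to M_i\to\Sigma M_i^*$. The image $V$ of $F(M'')\to F(M_i)$ is the sum of the images of $F(h)$ over all $h\colon M'\to M_i$. Hence it is an $\End(M_i)$-submodule. By Step~1,
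\[ F(M_i)=V+\operatorname{rad}\End(M_i)\cdot F(M_i). \]
The radical is nilpotent, so $V=F(M_i)$. The long exact sequence now shows that $M_i^*\in\sB$. By Theorem~\ref{thm:standard}(3), $M_i^*\oplus M'$ is a silting object with $\susp M\subsetneq\susp(M_i^*\oplus M')\subseteq\sB$, a contradiction.
\end{proof}

\section{Reduction to semi-orthogonal decompositions}
\label{sec:reduction}

\noindent
In this section, $\Lambda$ is any finite-dimensional algebra. Fix $M$ and $S$ as in Properties~\ref{properties}, and a subset $I\subseteq\{1,\ldots,d\}$. We treat t-structures and co-t-structures together, using the following notation.

\begin{center}
\begin{tabular}{lcccccc} \toprule
 & $\sT$ & $\sH$ & $\sT_0$ & $\sX_0$ & $\sY_0$ & $\varepsilon$ \\ \midrule
t-structures & $\sD$ & $\clext{S_I}$ & $\thick S_I$ & $\susp S_I$ & $\cosusp\Sigma^{-1}S_I$ & $-1$ \\
co-t-structures & $\sK$ & $\add M_I$ & $\thick M_I$ & $\cosusp\Sigma^{-1}M_I$ & $\susp M_I$ & $+1$ \\ \bottomrule
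\end{tabular}
\end{center}

\noindent
In either case, $(\sX_0,\sY_0)$ is a bounded (co-)t-structure on $\sT_0$ with (co-)heart $\sH$. Moreover, $(\sX_0,\sX_0\orth)$ and $(\lorth\sY_0,\sY_0)$ are torsion pairs in $\sT$, by Lemma~\ref{lem:support}(3) and Theorem~\ref{thm:standard}(1),(4). Let $\pi\colon\sT\to\sT/\sT_0$ be the Verdier quotient.

\subsection{Factoring out the (co-)heart}

The following is a variation on the arguments of \cite{IYa2} and \cite{Jin}.

\begin{proposition} \label{prop:reduction}
There is a bijection between
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item (co-)t-structures $(\sX,\sY)$ on $\sT$ with (co-)heart $\sH$;
\item pairs $(\sN_+,\sN_-)$ of thick subcategories of $\sT$ containing $\sT_0$ such that $(\pi\sN_+,\pi\sN_-)$ is a semi-orthogonal decomposition of $\sT/\sT_0$.
\end{enumerate}
It is given by $\sN_+=\thick\sX$ and $\sN_-=\thick\sY$, with inverse $\sX=\sN_+\cap\lorth\sY_0$ and $\sY=\sN_-\cap\sX_0\orth$. Any pair in \textup{(2)} satisfies $\sT=\sN_+*\sN_-$.
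\end{proposition}

\begin{proof}
Let $(\sX,\sY)$ be as in (1), so that $\sX_0\subseteq\sX$ and $\sY_0\subseteq\sY$. Both $\sX$ and $\Sigma\sX$ are contained in $\Sigma^\varepsilon\sX$. Decomposing an object of $\Sigma^\varepsilon\sX$ with respect to $(\sX,\sY)$ therefore gives
\[ \Sigma^\varepsilon\sX\subseteq\sX*(\Sigma^\varepsilon\sX\cap\sY)\subseteq\sX*\sY_0 . \]
As $\Sigma^\varepsilon\sY_0\subseteq\sY_0$, induction yields $\sN_+=\bigcup_{l\geq0}\Sigma^{l\varepsilon}\sX=\sX*\sY_0$. Dually, $\sN_-=\sX_0*\sY$. Since $\sX$ and $\sY$ are closed under summands, they are recovered by the stated formulas.

Let $f\colon A\to B$ with $A\in\sN_+$ and $B\in\sN_-$. Choose $g\colon X\to A$ with $X\in\sX$ and cone in $\sY_0$. Then $\pi g$ is invertible, and $fg$ factors through $\sX_0$ because $B\in\sX_0*\sY$. So $\pi f=0$. Every morphism $\pi A\to\pi B$ is represented by a roof $A\leftarrow A'\to B$ with $A'\in\sN_+$, and hence vanishes. Together with $\sT=\sX*\sY$, this shows that $(\sN_+,\sN_-)$ is as in (2).

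Conversely, let $(\sN_+,\sN_-)$ be as in (2), and let $T\in\sT$. The first morphism in the decomposition triangle of $\pi T$ is represented by a roof $A\leftarrow A'\to T$. Then $A'\in\sN_+$ and the cone of $A'\to T$ lies in $\sN_-$. Thus $\sT=\sN_+*\sN_-$.

Define $\sX$ and $\sY$ by the stated formulas. The torsion pairs $(\lorth\sY_0,\sY_0)$ and $(\sX_0,\sX_0\orth)$ give $\sN_+=\sX*\sY_0$ and $\sN_-=\sX_0*\sY$. Therefore
\[ \sT=\sX*\sY_0*\sX_0*\sY\subseteq\sX*\sT_0*\sY=\sX*\sX_0*\sY_0*\sY=\sX*\sY . \]
A morphism from $\sX$ to $\sY$ is killed by $\pi$, so it factors through $\sT_0=\sX_0*\sY_0$. Its source lies in $\lorth\sY_0$ and its target in $\sX_0\orth$, so it is zero. Hence $(\sX,\sY)$ is a torsion pair, and $\Sigma^{-\varepsilon}\sX\subseteq\sX$. Its (co-)heart lies in $\sN_+\cap\sN_-=\sT_0$. Since $\sX\cap\sT_0=\sX_0$ and $\sY\cap\sT_0=\sY_0$, the (co-)heart is $\sH$. Finally, $\thick\sX$ contains $\sT_0$ and so equals $\sN_+$; likewise $\thick\sY=\sN_-$.
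\end{proof}

\subsection{Signed silting objects}

\begin{definition}
A \emph{signed silting object} is a basic silting object $M$ together with a map $\sigma\colon\{1,\ldots,d\}\to\{+,0,-\}$. For each sign $s$, we put $M_s=M_{\sigma^{-1}(s)}$ and $S_s=S_{\sigma^{-1}(s)}$.
\end{definition}

We now take $I=\sigma^{-1}(0)$. The next lemma turns the condition in Proposition~\ref{prop:reduction}(2) into one which does not involve a quotient category.

\begin{lemma} \label{lem:signs}
Let $(M,\sigma)$ be a signed silting object.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item Put $\sN_\pm=\thick(S_0\oplus S_\pm)$. Then $(\pi\sN_+,\pi\sN_-)$ is a semi-orthogonal decomposition of $\sD/\thick S_0$ if and only if $\Hom^\bullet(M_-,M_+)=0$.
\item Put $\sN_\pm=\thick(M_0\oplus M_\pm)$. Then $(\pi\sN_+,\pi\sN_-)$ is a semi-orthogonal decomposition of $\sK/\thick M_0$ if and only if $\Hom^\bullet(S_-,S_+)=0$.
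\end{enumerate}
\end{lemma}

\begin{proof}
To obtain a semi-orthogonal decomposition, it suffices to show $\Hom(\pi\sN_+,\pi\sN_-)=0$. Indeed, $\pi\sN_+*\pi\sN_-$ is then a triangulated subcategory containing all $\pi S_i$, respectively all $\pi M_i$, and so it is the whole quotient.

(1) By Lemma~\ref{lem:support}(1), the condition $\Hom^\bullet(M_-,M_+)=0$ means that $M_+\in\sN_+$. Also, $\Hom^\bullet(M_+,\sN_-)=0$ always holds. If we have a semi-orthogonal decomposition, then $M_+\in\sN_+*\sN_-$, and so $M_+$ is a summand of an object of $\sN_+$.

Conversely, suppose $M_+\in\sN_+$, and let $f\colon A\to B$ with $A\in\sN_+$ and $B\in\sN_-$. Choose $l$ with $B=\tau_{\geq l}B$. Lemma~\ref{lem:support}(2) gives a triangle $P\to A\to A'\to\Sigma P$ with $P\in\thick M_+$ and $\Hom^{\geq l}(M_+,A')=0$. Since $A'\in\sN_+$, we get $\tau_{\geq l}A'\in\thick S_0$. As $\Hom(P,B)=0$, the morphism $f$ factors through $A'$, hence through $\tau_{\geq l}A'$. So $\pi f=0$, and orthogonality follows by considering roofs.

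(2) Here $\Hom^\bullet(\sN_+,S_-)=0=\Hom^\bullet(\sN_-,S_+)$. Suppose that we have a semi-orthogonal decomposition, and let $f\colon S_-\to\Sigma^lS_+$. Lemma~\ref{lem:support}(2), applied to all of $M$, gives a morphism $g\colon P\to S_-$ with $P\in\sK$ whose cone $C$ has no cohomology in degrees $\geq-l$. Since $P\in\sN_+*\sN_-$, the morphism $g$ factors through $\sN_-$, and so $fg=0$. Thus $f$ factors through $C$. But $\Hom(C,\Sigma^lS_+)=0$, so $f=0$.

Conversely, suppose $\Hom^\bullet(S_-,S_+)=0$. Then
\[ \thick(S_-\oplus S_+)=\thick S_-*\thick S_+ , \]
by Lemma~\ref{lem:support}(1) and because the right-hand side is triangulated. Let $B\in\sN_-$, and choose a triangle $P\to B\to B'\to\Sigma P$ with $P\in\thick M_0$ and $\Hom^{\geq0}(M_0,B')=0$. Then $\tau_{\geq0}B'\in\thick(S_-\oplus S_+)$, so there is a triangle $C_-\to\tau_{\geq0}B'\to C_+\to\Sigma C_-$ with $C_\pm\in\thick S_\pm$. Both maps in
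\[ \Hom(M_+,B')\to\Hom(M_+,\tau_{\geq0}B')\to\Hom(M_+,C_+) \]
are bijective. However, the morphism $B'\to C_+$ is zero, since $B'\in\sN_-$. Hence $\Hom(M_+,B')=0$, and every morphism $M_+\to B$ factors through $P$. Using roofs $M_+\to B_1\leftarrow B$, in which $B_1\in\sN_-$, we deduce that $\Hom(\pi M_+,\pi\sN_-)=0$. This gives the required orthogonality.
\end{proof}

\section{Semi-orthogonal decompositions of silting-discrete categories}
\label{sec:sod}

\noindent
We now show that, in the silting-discrete case, Lemma~\ref{lem:signs} accounts for all semi-orthogonal decompositions of the quotients. For a semi-orthogonal decomposition $(\sT_+,\sT_-)$, we denote the two projection functors by $p_+$ and $p_-$. They are exact, and each object $T$ sits in a triangle $p_+T\to T\to p_-T\to\Sigma p_+T$.

\subsection{Adapted silting objects}

\begin{proposition} \label{prop:sod-silting}
Let $(\sT_+,\sT_-)$ be a semi-orthogonal decomposition of a silting-discrete category $\sT$. Then $\sT$ has a silting object $L_+\oplus L_-$ with $\sT_\pm=\thick L_\pm$.
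\end{proposition}

\begin{proof}
Choose a silting object $L$ of $\sT$ and consider $F=\Hom(L,p_+(-)\oplus p_-(-))$. The subcategory attached to $F$ in Proposition~\ref{prop:coaisle} is
\[ \sB=\{T\in\sT\mid p_+T\in\susp L\text{ and }p_-T\in\susp L\}. \]
It is contained in $\susp L$ and contains $\Sigma^aL$ for large $a$. By that proposition, it is the co-aisle of a bounded co-t-structure on $\sT$. By construction, $p_\pm\sB\subseteq\sB$.

Let $T\in\sT_+$ and let $f\colon T\to B$ be a left $\sB$-approximation. Any morphism from $T$ to an object of $\sB\cap\sT_+$ factors through $f$. Applying $p_+$, which is the identity on $\sT_+$, we see that it also factors through $p_+f\colon T\to p_+B$. Hence $\sB\cap\sT_+$ is covariantly finite in $\sT_+$. By Theorem~\ref{thm:standard}(1), it is the co-aisle of a co-t-structure on $\sT_+$. This co-t-structure is bounded, since each object has a suspension in $\sB$ and a suspension in $\lorth\sB$. As $\sT_+=\thick(p_+L)$, Theorem~\ref{thm:standard}(2) provides a silting object $L_+$ of $\sT_+$. The same argument provides a silting object $L_-$ of $\sT_-$.

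We have $\Hom^\bullet(L_+,L_-)=0$. Since $\sT$ has a silting object, $\Hom^l(L_-,L_+)=0$ for large $l$. After replacing $L_-$ by $\Sigma^{-l}L_-$ for large $l$, the sum $L_+\oplus L_-$ is silting.
\end{proof}

\subsection{Adapted simple-minded collections}

\begin{proposition} \label{prop:sod-smc}
Let $\Lambda$ be silting-discrete, let $R$ be a pre-simple-minded collection in $\sD$, and let $(\sT_+,\sT_-)$ be a semi-orthogonal decomposition of $\bar\sD=\sD/\thick R$. Then $\sD$ has a simple-minded collection $S_+\sqcup R\sqcup S_-$ with $\sT_\pm=\thick(\pi S_\pm)$.
\end{proposition}

\begin{proof}
Call a silting object \emph{compatible} if its simple-minded collection contains $R$. By Corollary~\ref{cor:completion}(3), we can fix a compatible silting object $L$.

\Step{1} \emph{If $M$ is compatible, then $(\pi\sX_M,\pi\sY_M)$ is a bounded t-structure on $\bar\sD$. Its heart is a length category whose simple objects are the $\pi S_i$ with $S_i\notin R$.}

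Consider a roof $X\to Y'\leftarrow Y$ with $X\in\sX_M$ and $Y\in\sY_M$, where $Y\to Y'$ has cone in $\thick R$. Then $\tau_{\leq0}Y'\in\thick R$, by Properties~\ref{properties}(2) and Lemma~\ref{lem:support}(1). The morphism $X\to Y'$ factors through this object. Hence $\Hom(\pi\sX_M,\pi\sY_M)=0$, and Lemma~\ref{lem:quotient} applies.

\Step{2} \emph{Let $\bar\sU\subseteq\bar\sD$ be suspended, with $\Sigma^a\pi\sX_L\subseteq\bar\sU\subseteq\Sigma^{-a}\pi\sX_L$ for some $a\geq0$. Then $\bar\sU=\pi\sX_M$ for a compatible $M$.}

Put $\sU=\pi^{-1}\bar\sU\cap\lorth(\Sigma^{<0}R)$. It contains $\Sigma^a\sX_L$. Let $U\in\sU$. By Step~1, its cohomology with respect to $L$ lies in $\clext{R}$ in all degrees greater than $a$. If the top non-zero cohomology of $U$ were in a degree $l>a$, there would be a non-zero morphism from $U$ to a member of $\Sigma^{-l}R$. So $\sU\subseteq\Sigma^{-a}\sX_L$. By Corollary~\ref{cor:completion}(2), $\sU=\sX_M$ for a compatible $M$. Finally, Lemma~\ref{lem:support}(3) gives $\sD=\lorth(\Sigma^{<0}R)*\cosusp\Sigma^{-1}R$. Thus every object of $\bar\sD$ is the image of an object of $\lorth(\Sigma^{<0}R)$, and $\pi\sU=\bar\sU$.

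\Step{3} \emph{Each of $\sT_+$ and $\sT_-$ has a finite simple-minded collection.}

The suspended subcategory
\[ \bar\sU=\{T\in\bar\sD\mid p_+T\in\pi\sX_L\text{ and }p_-T\in\pi\sX_L\} \]
is contained in $\pi\sX_L$. It contains a suspension of the image of each simple object of $\sH_L$, and hence $\Sigma^a\pi\sX_L$ for large $a$. By Steps~1 and~2, it is the aisle of a bounded t-structure $(\bar\sU,\bar\sV)$ whose heart is a length category with finitely many simple objects.

By construction, $p_+\bar\sU\subseteq\bar\sU$. As $p_+$ is right adjoint to the inclusion of $\sT_+$, this gives
\[ \Hom(p_+\bar\sU,p_+\bar\sV)=\Hom(p_+\bar\sU,\bar\sV)=0 . \]
The functor $p_+$ identifies $\sT_+$ with the Verdier quotient $\bar\sD/\sT_-$. By Lemma~\ref{lem:quotient}, the non-zero images of the simple objects under $p_+$ form a simple-minded collection $C_+$ of $\sT_+$. By the same lemma, the simple objects killed by $p_+$ form a simple-minded collection $C_-$ of $\sT_-$.

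\Step{4} \emph{Conclusion.}

We have $\Hom^\bullet(C_+,C_-)=0$. Since $\bar\sD$ has a bounded t-structure, $\Hom^{\leq0}(\Sigma^lC_-,C_+)=0$ for large $l$. Then $C=C_+\sqcup\Sigma^lC_-$ is a simple-minded collection of $\bar\sD$. By Theorem~\ref{thm:standard}(5), it is the set of simple objects in the heart of a bounded t-structure with aisle $\susp C$. This aisle and $\pi\sX_L$ are both bounded and generated by finitely many objects, so each contains a suspension of the other. By Steps~1 and~2, there is a simple-minded collection $S\supseteq R$ of $\sD$ with $\pi(S\setminus R)=C$. Let $S_\pm$ consist of the members of $S\setminus R$ with image in $\sT_\pm$.
\end{proof}

\section{Classification results}
\label{sec:classification}

\subsection{Hearts of unbounded t-structures}

To apply Proposition~\ref{prop:reduction} to a given t-structure, we need its heart to be of the form $\clext{S_I}$. The following result extends the length statement of \cite[Proposition~6.1]{BPP}.

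\begin{proposition} \label{prop:hearts}
Let $\Lambda$ be silting-discrete and let $\sH$ be the heart of a t-structure on $\sD$. Suppose that $\sH$ is artinian, or that $\sH$ is noetherian, or that $\Lambda$ is uniformly silting-discrete. Then $\sH=\clext{R}$ for a subset $R$ of a simple-minded collection of $\sD$.
\end{proposition}

\begin{proof}
The simple objects of $\sH$ form a pre-simple-minded collection $R$. By Corollary~\ref{cor:completion}(3), they are simple in some heart $\sH_M$. Thus $\clext{R}$ is both the subcategory of finite length objects of $\sH$ and a Serre subcategory of $\sH_M\simeq\fmod\End(M)$. In particular, it is the module category of a finite-dimensional algebra, and has a projective generator $P$.

For $H\in\sH$, the image $H'$ of the evaluation morphism $\Hom(P,H)\otimes P\to H$ is the largest subobject of finite length. Hence $H/H'$ has no simple subobject. It therefore suffices to show that every non-zero object of $\sH$ has a simple subobject. This is clear if $\sH$ is artinian. If $\sH$ is noetherian, we argue dually, with an injective cogenerator of $\clext{R}$ and simple quotients.

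Now let $\Lambda$ be uniformly silting-discrete. By Corollary~\ref{cor:completion}(1), any finite set of bricks of $\sH$ lies in a heart coming from a silting object. So $\sH$ has finitely many bricks.

Every non-zero $H\in\sH$ contains a brick. Indeed, if $H$ is not itself a brick, let $H_1$ be the image of a non-zero, non-invertible endomorphism. Composition with $H\twoheadrightarrow H_1$ and $H_1\hookrightarrow H$ is an injective linear map $\End(H_1)\to\End(H)$ whose image does not contain the identity. The claim follows by induction on $\dim\End(H)$.

A non-zero object without simple subobjects would thus contain an infinite, strictly descending chain of bricks. Two of them would be isomorphic, and a brick would be isomorphic to a proper subobject of itself. This is impossible.
\end{proof}

\subsection{The classification}

For a signed silting object $(M,\sigma)$, we define subcategories of $\sK$ and of $\sD$, respectively, by
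\begin{align*}
\sA_{M,\sigma}&=\thick(M_0\oplus M_+)\cap\lorth(\Sigma^{\geq0}M_0), &
\sB_{M,\sigma}&=\thick(M_0\oplus M_-)\cap(\Sigma^{<0}M_0)\orth, \\
\sX_{M,\sigma}&=\thick(S_0\oplus S_+)\cap\lorth(\Sigma^{<0}S_0), &
\sY_{M,\sigma}&=\thick(S_0\oplus S_-)\cap(\Sigma^{\geq0}S_0)\orth .
\end{align*}

\begin{theorem} \label{thm:main}
Let $\Lambda$ be a silting-discrete algebra.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em,itemsep=0.8ex]
\item The assignment $(M,\sigma)\mapsto(\sA_{M,\sigma},\sB_{M,\sigma})$ gives a bijection between
\begin{itemize}
\item signed silting objects with $\Hom^\bullet(S_-,S_+)=0$, where two are identified if they have the same $M_0$ and the same $\thick(M_0\oplus M_+)$;
\item co-t-structures on $\sK^b(\proj\Lambda)$.
\end{itemize}
The co-heart is $\add M_0$.
\item The assignment $(M,\sigma)\mapsto(\sX_{M,\sigma},\sY_{M,\sigma})$ gives a bijection between
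\begin{itemize}
\item signed silting objects with $\Hom^\bullet(M_-,M_+)=0$, where two are identified if they have the same $S_0$ and the same $\thick(S_0\oplus S_+)$;
\item t-structures on $\Db(\Lambda)$ whose heart is artinian or noetherian.
\end{itemize}
The heart is $\clext{S_0}$.
\item If $\Lambda$ is uniformly silting-discrete, then every t-structure on $\Db(\Lambda)$ occurs in \textup{(2)}.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, the (co-)t-structure is bounded if and only if $\sigma$ is identically zero.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:signs} and Proposition~\ref{prop:reduction}, both assignments produce (co-)t-structures with the stated (co-)hearts. The aisle is determined by the two pieces of data named in the theorem. Conversely, these data are recovered from the (co-)heart and from the thick subcategory generated by the aisle. So both maps are well defined and injective. A (co-)t-structure is bounded precisely when its aisle and its co-aisle each generate the whole category as a thick subcategory. This means that neither of the signs $+$ and $-$ occurs. It remains to prove surjectivity and (3).

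\Case{of co-t-structures} Every object of the co-heart is presilting, hence a summand of a silting object. So the co-heart has at most $d$ indecomposables, and equals $\add M_0$ for a summand $M_0$ of a basic silting object. Proposition~\ref{prop:reduction} gives a semi-orthogonal decomposition $(\pi\sN_+,\pi\sN_-)$ of $\sK/\thick M_0$. By Theorem~\ref{thm:standard}(4), this quotient is silting-discrete. Proposition~\ref{prop:sod-silting} provides a silting object $L_+\oplus L_-$ with $\pi\sN_\pm=\thick L_\pm$. By Theorem~\ref{thm:standard}(4) again, it lifts to a silting object $M_+\oplus M_0\oplus M_-$ of $\sK$, and then $\sN_\pm=\thick(M_0\oplus M_\pm)$. Lemma~\ref{lem:signs}(2) shows that $\Hom^\bullet(S_-,S_+)=0$, and Proposition~\ref{prop:reduction} identifies the given co-t-structure with $(\sA_{M,\sigma},\sB_{M,\sigma})$.

\Case{of t-structures} Under the hypothesis of (2) or (3), Proposition~\ref{prop:hearts} shows that the heart is $\clext{S_0}$ for a subset $S_0$ of a simple-minded collection. Proposition~\ref{prop:reduction} gives a semi-orthogonal decomposition $(\pi\sN_+,\pi\sN_-)$ of $\sD/\thick S_0$. By Proposition~\ref{prop:sod-smc}, there is a simple-minded collection $S_+\sqcup S_0\sqcup S_-$ with $\sN_\pm=\thick(S_0\oplus S_\pm)$. The corresponding signed silting object satisfies $\Hom^\bullet(M_-,M_+)=0$ by Lemma~\ref{lem:signs}(1). It gives back the t-structure by Proposition~\ref{prop:reduction}.
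\end{proof}

\begin{corollary} \label{cor:sod}
Let $\Lambda$ be silting-discrete. Each component of a semi-orthogonal decomposition of $\sK$ has a silting object, and each component of a semi-orthogonal decomposition of $\sD$ has a simple-minded collection. In particular, the Grothendieck group of a non-zero component is free of positive rank.
\end{corollary}

\begin{proof}
A semi-orthogonal decomposition is a (co-)t-structure with zero (co-)heart. So its components are $\thick M_\pm$, respectively $\thick S_\pm$. Their Grothendieck groups are generated by the classes of the corresponding $M_i$ or $S_i$, and these are linearly independent by Properties~\ref{properties}(2).
\end{proof}

\begin{corollary}
Let $\Lambda$ be uniformly silting-discrete. Then $\sD$ has only countably many t-structures, and every non-degenerate t-structure on $\sD$ is bounded.
\end{corollary}

\begin{proof}
There are countably many basic silting objects, which gives the first claim. Suppose that $\Hom^\bullet(M_-,M_+)=0$. By Lemma~\ref{lem:support}(1), all suspensions of $M_+$ lie in $\sX_{M,\sigma}$. The Nakayama functor $\nu$ satisfies $\Hom(D,\nu P)\cong\Hom(P,D)^*$ for $P\in\sK$ and $D\in\sD$, so all suspensions of $\nu M_-$ lie in $\sY_{M,\sigma}$. Non-degeneracy therefore forces $M_+=M_-=0$.
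\end{proof}

Silting-discreteness is necessary for the conclusion of Theorem~\ref{thm:main}(3), even for bounded t-structures, by \cite[Theorem~7.1]{AMY}. Uniformity is used only in Proposition~\ref{prop:hearts}, and we leave open whether it is needed.

\begin{question}
If $\Lambda$ is silting-discrete, is the heart of every t-structure on $\Db(\Lambda)$ a length category?
\end{question}

\section{Discrete derived categories: reduction to Dynkin type $A$}
\label{sec:discrete}

\noindent
By Example~\ref{ex:uniform}, Theorem~\ref{thm:main} classifies all t-structures and co-t-structures for $\LLambda$, whatever its global dimension. We now assume that the global dimension is finite, i.e.\ $n>r$, so that $\sK=\sD$. In this case we can list the structures without any identifications.

Recall that the indecomposables of $\sD$ fall into three families $\cX$, $\cY$ and $\cZ$ of Auslander--Reiten components \cite{BGS}. We use two results from \cite{BPP}. First, the additive closure $\cX\oplus\cY$ of the first two families is a proper thick subcategory \cite[proof of Lemma~6.10]{BPP}. Second, every indecomposable $Z\in\cZ$ is exceptional, and $(\thick Z)\orth\simeq\Db(\kk A_{n+m-1})$ \cite[Proposition~6.6]{BPP}. We say that a thick subcategory \emph{meets $\cZ$} if it is not contained in $\cX\oplus\cY$.

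\begin{lemma} \label{lem:meets}
Let $Z\in\cZ$ be indecomposable. The thick subcategories of $\sD$ containing $Z$ are admissible, and are in bijection with the non-crossing partitions of $n+m$ points.
\end{lemma}

\begin{proof}
These subcategories are the $\thick Z*\sN'$, where $\sN'$ is a thick subcategory of $(\thick Z)\orth\simeq\sD/\thick Z$. The thick subcategories of $\Db(\kk A_{n+m-1})$ correspond to non-crossing partitions of $n+m$ points, and are generated by exceptional sequences \cite{Bruning,IT}. Hence $\thick Z*\sN'$ is generated by an exceptional sequence, and is admissible by \cite{Bondal}.
\end{proof}

A \emph{t-pair} $(R,\sN)$ consists of a thick subcategory $\sN$ meeting $\cZ$ and a pre-simple-minded collection $R$ in $\sN$. A \emph{co-t-pair} is defined in the same way, with $R$ the set of indecomposable summands of a basic presilting object in $\sN$. The set $R$ may be empty. A pair of either kind is \emph{peripheral} if both $R$ and $\lorth\sN$ are contained in $\cX\oplus\cY$.

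The possible $\sN$ are given by Lemma~\ref{lem:meets}. The possible $R$ are read off from the silting objects listed in \cite[Theorem~6.22]{BPP}, by taking subsets of their simple-minded collections or of their summands.

\begin{theorem} \label{thm:discrete}
Let $n>r$. The aisle of each t-structure on $\Db(\LLambda)$ occurs exactly once in the following list, and every entry is such an aisle:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\sN\cap\lorth(\Sigma^{<0}R)$, for a t-pair $(R,\sN)$;
\item $\lorth\sN*\susp R$, for a peripheral t-pair $(R,\sN)$.
\end{enumerate}
The same holds for co-t-structures, with the list
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\sN\cap\lorth(\Sigma^{\geq0}R)$, for a co-t-pair $(R,\sN)$;
\item $\lorth\sN*\cosusp\Sigma^{-1}R$, for a peripheral co-t-pair $(R,\sN)$.
\end{enumerate}
The bounded structures are those of type \textup{(a)} in which $R$ has $n+m$ members.
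\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the heart or co-heart is $\clext{R}$ or $\add R$ for a unique $R$, and the structure is bounded exactly when $R$ has $d=n+m$ members. Fix $R$ and use the notation of Section~\ref{sec:reduction}. We have to list the pairs $(\sN_+,\sN_-)$ of Proposition~\ref{prop:reduction}. Each half of such a pair determines the other. Since $\sD=\sN_+*\sN_-$, at least one half meets $\cZ$.

Let $\sN\supseteq R$ be any thick subcategory meeting $\cZ$. By Lemma~\ref{lem:meets}, both $(\sN,\sN\orth)$ and $(\lorth\sN,\sN)$ are semi-orthogonal decompositions of $\sD$. As $\sT_0\subseteq\sN$, they remain so in $\sD/\sT_0$. Thus $\sN$ occurs exactly once as $\sN_+$ and exactly once as $\sN_-$.

The pairs in which $\sN_+$ meets $\cZ$ give the entries (a). In the remaining pairs, $\sN=\sN_-$ meets $\cZ$, and $\sN_+=\lorth\sN*\sT_0$ lies in $\cX\oplus\cY$. The latter condition says that $(R,\sN)$ is peripheral. Since $\Hom^\bullet(\lorth\sN,\sY_0)=0$, the aisle is $\sN_+\cap\lorth\sY_0=\lorth\sN*\sX_0$, which is (b).
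\end{proof}

\section{A detailed example: $\Lambda(1,2,0)$}
\label{sec:example}

\noindent
Let $\Lambda=\Lambda(1,2,0)$, the oriented 2-cycle with one zero relation. Its bounded t-structures were found in \cite{KY}. We determine the unbounded t-structures and co-t-structures, so $R$ has at most one member.

We need the graded endomorphism spaces from \cite[Lemma~5.3 and Proposition~5.4]{BPP}. The exceptional objects are the indecomposables $Z\in\cZ$. The only other indecomposable presilting objects are the $0$-spherical objects $X$ at the mouth of $\cX$. The only other bricks without negative self-extensions are the $2$-spherical objects $Y$ at the mouth of $\cY$.

By Lemma~\ref{lem:meets}, the thick subcategories meeting $\cZ$ are $\sD$ and the $\thick Z$. The subcategory $\lorth(\thick Z)\simeq\Db(\kk)$ is generated by an exceptional object, so it meets $\cZ$. Hence peripheral pairs have $\sN=\sD$. Theorem~\ref{thm:discrete} now gives Table~\ref{table}.

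\begin{table}[ht]
\centering
\begin{tabular}{cccll} \toprule
type & $\sN$ & $R$ & t-structure & co-t-structure \\ \midrule
(a) & $\thick Z$ & $\varnothing$ & $\thick Z$ & $\thick Z$ \\
(a) & $\thick Z$ & $\{Z\}$ & $\susp Z$ & $\cosusp\Sigma^{-1}Z$ \\
(a) & $\sD$ & $\varnothing$ & $\sD$ & $\sD$ \\
(a) & $\sD$ & $\{Z\}$ & $\lorth(\Sigma^{<0}Z)$ & $\lorth(\Sigma^{\geq0}Z)$ \\
(a) & $\sD$ & $\{Y\}$, resp.\ $\{X\}$ & $\lorth(\Sigma^{<0}Y)$ & $\lorth(\Sigma^{\geq0}X)$ \\
(b) & $\sD$ & $\varnothing$ & $0$ & $0$ \\
(b) & $\sD$ & $\{Y\}$, resp.\ $\{X\}$ & $\susp Y$ & $\cosusp\Sigma^{-1}X$ \\ \bottomrule
\end{tabular}
\medskip
\caption{The aisles of all unbounded t-structures and co-t-structures on $\Db(\Lambda(1,2,0))$.}
\label{table}
\end{table}

The last row shows the two phenomena mentioned in the introduction. The subcategory $\thick Y\subseteq\cY$ contains no non-zero presilting object. By Corollary~\ref{cor:sod}, it is not admissible, so $\susp Y$ does not come from a bounded t-structure on an admissible subcategory. By Theorem~\ref{thm:main}(1), $\susp Y$ is not the co-aisle of any co-t-structure either, whereas the aisle of every bounded t-structure on $\sD$ is.

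\appendix

\section{Terminology and standard results}
\label{app}

\subsection{Subcategories and torsion pairs}

Subcategories are full, additive and closed under isomorphisms. Objects are counted up to isomorphism, and the image of a subcategory means its essential image. We write $\Hom^l(A,B)=\Hom(A,\Sigma^lB)$, and use $\Hom^\bullet$, $\Hom^{\geq l}$, etc.\ for the sums over the indicated degrees.

Let $\sC$ be a class of objects in a triangulated category $\sT$. The orthogonals $\sC\orth$ and $\lorth\sC$ are defined by $\Hom(\sC,-)=0$ and $\Hom(-,\sC)=0$. The objects $T$ which sit in a triangle $C\to T\to C'\to\Sigma C$ with $C\in\sC$ and $C'\in\sC'$ form $\sC*\sC'$, and $\clext{\sC}$ is the extension closure of $\sC$. A subcategory is \emph{suspended} if it is closed under $\Sigma$ and extensions. We write $\susp\sC$ for the closure of $\sC$ under $\Sigma$, extensions and summands, and $\cosusp\sC$ for the analogue with $\Sigma^{-1}$.

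A \emph{torsion pair} $(\sX,\sY)$ consists of subcategories closed under summands, the \emph{aisle} and the \emph{co-aisle}, with $\Hom(\sX,\sY)=0$ and $\sT=\sX*\sY$. It is
\begin{itemize}
\item a \emph{t-structure} if $\Sigma\sX\subseteq\sX$, and then its \emph{heart} is $\sX\cap\Sigma\sY$;
\item a \emph{co-t-structure} if $\Sigma^{-1}\sX\subseteq\sX$, and then its \emph{co-heart} is $\Sigma\sX\cap\sY$;
\item a \emph{semi-orthogonal decomposition} if $\Sigma\sX=\sX$;
\item \emph{bounded} if $\bigcup_l\Sigma^l\sX=\sT=\bigcup_l\Sigma^l\sY$;
\item \emph{non-degenerate} if $\bigcap_l\Sigma^l\sX=0=\bigcap_l\Sigma^l\sY$.
\end{itemize}
A thick subcategory $\sN$ is \emph{admissible} if $(\sN,\sN\orth)$ and $(\lorth\sN,\sN)$ are torsion pairs.

\subsection{Silting objects and simple-minded collections}

An object $M$ is \emph{presilting} if $\Hom^{>0}(M,M)=0$, and \emph{silting} if also $\thick M=\sT$. A set $R$ of pairwise non-isomorphic non-zero objects is a \emph{pre-simple-minded collection} if $\Hom^{<0}(R,R)=0$ and every non-zero morphism between its members is invertible. It is a \emph{simple-minded collection} if also $\thick R=\sT$.

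\begin{theorem} \label{thm:standard}
Let $\sT$ be a triangulated category, Hom-finite and Krull--Schmidt in \textup{(1)--(4)}.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em,itemsep=0.5ex]
\item \textup{(\cite[Proposition~2.3]{IYo})} A subcategory closed under extensions and summands is an aisle if it is contravariantly finite, and a co-aisle if it is covariantly finite.
\item \textup{(\cite{AI,Bondarko,MSSS})} If $M$ is silting, then $(\cosusp\Sigma^{-1}M,\susp M)$ is a bounded co-t-structure with co-heart $\add M$, and
\[ \susp M=(\Sigma^{<0}M)\orth=\textstyle\bigcup_{l\geq0}\add M*\cdots*\add\Sigma^lM . \]
If $\sT=\thick G$ for an object $G$, then every bounded co-t-structure is of this form.
\item \textup{(\cite{AI})} Let $M=M_i\oplus M'$ be basic silting with $M_i$ indecomposable, and let $M_i^*\to M''\to M_i\to\Sigma M_i^*$ be the triangle of a minimal right $\add M'$-approximation. Then $M_i^*\oplus M'$ is silting, and $\susp M\subsetneq\susp(M_i^*\oplus M')$.
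\item \textup{(\cite[Section~3]{IYa})} Let $P$ be a summand of a silting object. Then $\cosusp P$ is contravariantly finite and $\susp P$ is covariantly finite. The quotient $\sT/\thick P$ is Hom-finite and Krull--Schmidt. The quotient functor induces an isomorphism from the poset of basic silting objects of $\sT$ with summand $P$ onto the poset of basic silting objects of $\sT/\thick P$. Under it, the indecomposable summands outside $\add P$ correspond to the indecomposable summands of the image.
\item \textup{(\cite[1.3.13, 1.3.14]{BBD}, \cite{KY})} A simple-minded collection $C$ is the set of simple objects in the heart $\clext{C}$ of a bounded t-structure with aisle $\susp C$.
\end{enumerate}
\end{theorem}

\subsection{Length hearts and Verdier quotients}

The last statement is well known; we include the short proof.

\begin{lemma} \label{lem:quotient}
Let $q\colon\sT\to\sT'$ be a Verdier quotient functor, and let $(\sX,\sY)$ be a bounded t-structure on $\sT$ whose heart $\sH$ is a length category. Suppose $\Hom(q\sX,q\sY)=0$. Then $(q\sX,q\sY)$ is a bounded t-structure. Its heart is a length category whose simple objects are the non-zero images of the simple objects of $\sH$. The kernel of $q$ is generated by the simple objects of $\sH$ which it contains.
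\end{lemma}

\begin{proof}
As $q$ is exact and essentially surjective, $(q\sX,q\sY)$ is a bounded t-structure and $q$ commutes with truncations. Hence $q$ induces an exact, essentially surjective functor between the hearts. This gives the claim about the kernel.

It remains to show that $qC$ is simple or zero when $C\in\sH$ is simple. The inclusion of a non-zero subobject of $qC$ is isomorphic to $qf$ for some $f\colon T\to C$. Replacing $T$ by $\tau_{\leq0}T$, we may assume $T\in\sX$. Since $f\neq0$, the morphism $H^0(f)$ is non-zero, hence an epimorphism. So $qf\cong qH^0(f)$ is an epimorphism.
\end{proof}

\end{document}
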